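\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{numThm}{Theorem}
\newtheorem{numCor}{Corollary}
\newtheorem{numProp}{Proposition}
\newtheorem{numDef}{Definition}

\begin{document}
\title{A Direct Proof of the Tree-Inducing\\Cut-Set Bound for Linear Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cycles can lower the complexity of a graphical model for a linear code, and the tree-inducing cut-set bound of Halford and Chugg limits the saving: a code with a $q^m$-ary model of tree-inducing cut size $X_T$ has minimal tree complexity at most $mX_T$. The original proof is an induction which deletes local constraints, rewrites them as parity checks on the codeword, and restores those checks one at a time. This work proves the bound in a single step. A spanning tree is fixed and every hidden variable is relayed along the tree path between its endpoints. The code is unchanged, and the local constraints gain only repetition codes as Cartesian factors.

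The same proof applies when the complexity measure is tightened so that Cartesian products are no longer assessed factor by factor. This matters because, under the original measure, every linear code turns out to have minimal tree complexity at most two. Finally, a depth-first choice of tree replaces $X_T$ by the size of a largest bond, which closes a gap in the derivation of the accompanying lower bound on the number of cycles.
\end{abstract}

\section{Introduction}\label{intro_sec}
The description of codes by graphs, as developed by Wiberg, Loeliger and Koetter \cite{WiLoKo95,Wi96} and by Forney \cite{Fo01}, presents the decoder designer with a choice. Message passing is exact on a cycle-free model, but such a model may need very large alphabets. A model with cycles can be much smaller, at the price of exactness. For tail-biting trellises, which have one cycle, the possible saving is limited by the square-root bound \cite{WiLoKo95,CaFoVa99}.

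Two extensions of the square-root bound to general graphs are relevant here:
\begin{itemize}
\item The \textit{tree-inducing cut-set bound} (TI-CSB) of Halford and Chugg \cite[Theorem 3]{HaCh06} states that $t(\mathcal{C})\leq mX_T$. Here $t(\mathcal{C})$ is the least complexity of a cycle-free model for the code $\mathcal{C}$, while $m$ and $X_T$ are the complexity and tree-inducing cut size of any given model.\footnote{Statement numbers and definitions attributed to \cite{HaCh06} are those of the 2006 preprint. The result was later renamed the forest-inducing cut-set bound.}
\item Kashyap's bounds \cite{Ka08} compare cyclic and cycle-free models by means of vertex cuts and minimal tree realizations. They measure a local constraint by its dimension. A long single parity-check is expensive in that measure and cheap in that of \cite{HaCh06}, so these bounds do not directly yield the TI-CSB.
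\end{itemize}
The only earlier proof of the TI-CSB known to the author is that of Halford and Chugg. It is an induction on $X_T$ which rests on three properties of internal local constraints (involvement, removal and redefinition) and on a lemma that threads a new parity check through a cycle-free model.

The purpose of this work is to give a proof which needs none of these. Definitions are collected in Sections \ref{background_sec} and \ref{complexity_sec}, and the proof appears in Section \ref{ticsb_subsec}. It consists of relaying each hidden variable along a spanning tree and counting the variables that pass each edge and vertex.

Relaying is not a new idea. With one cycle, it is the familiar device of carrying the starting state around a tail-biting trellis. Kashyap relays visible variables along a tree in his trivial extensions \cite{Ka07}. For tensor networks, Handschuh eliminates cycles by moving edges \cite{Ha12}, and the entanglement rerouting of Caro, McHugh and Strelchuk \cite{CaMcSt26} is precisely the tensor analog of the operation used below. The number of paths sharing a tree edge is Ostrovskii's congestion \cite{Os04}. The observation made here is that relaying also controls the local constraints: it raises the dimension and the redundancy of a constraint by the same small amount. This is all that the TI-CSB requires.

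The remainder of the paper is not needed for the proof. Section \ref{cycles_subsec} sharpens the bound and deduces that an $r^{th}$-root reduction in complexity takes at least $r(r-1)/2$ cycles; the derivation of this statement in \cite{HaCh06} uses a counting proposition which fails for some graphs. Section \ref{interp_subsec} shows that the original complexity measure is degenerate and that the stricter measure, for which the bound is also proved, is not. Section \ref{conc_sec} concludes, and an example is worked in the appendix.

\section{Background}\label{background_sec}
\subsection{Codes and Cartesian Products}
A \textit{code} on a finite index set $I$ is a subspace $\mathcal{C}\subseteq\mathbb{F}_q^I$. Its length is written $n(\mathcal{C})$, its dimension $k(\mathcal{C})$, and its projection onto $J\subseteq I$ is written $\mathcal{C}_{|J}$. Its \textit{redundancy} is $n(\mathcal{C})-k(\mathcal{C})$. The smaller of the dimension and the redundancy, which is the quantity in Wolf's trellis bound \cite{Wo78}, is denoted
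\begin{equation}
\mu(\mathcal{C})=\min\big(k(\mathcal{C}),\,n(\mathcal{C})-k(\mathcal{C})\big).
\end{equation}
Dimension and redundancy both add under the Cartesian product of codes on disjoint index sets.

\subsection{Graph Theory}
Graphs $\mathcal{G}=(\mathcal{V},\mathcal{E})$ are finite, simple and, unless otherwise noted, connected. Given a spanning tree of $\mathcal{G}$, the edges outside the tree are its \textit{chords}. A path \textit{passes through} each of its vertices other than its two ends.

\subsection{Graphical Models of Codes}
A \textit{graphical model} is a normal realization in the sense of \cite{Fo01}. It consists of a graph together with:
\begin{itemize}
\item A $q$-ary \textit{visible variable} for each $i\in I$, attached to one vertex.
\item A \textit{hidden variable} $S_e\in\mathbb{F}_q^{T_e}$ for each edge $e$. The number of coordinates $|T_e|$ is called its \textit{size}.
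\item A \textit{local constraint} $\mathcal{C}_v$ for each vertex $v$. This is a code on the visible variables at $v$ and the coordinates of the hidden variables incident on $v$.
\end{itemize}
It is a model \textit{for} $\mathcal{C}$ if the codewords of $\mathcal{C}$ are exactly those values of the visible variables for which some choice of the hidden variables satisfies every local constraint.

\section{Complexity Measures for Graphical Models}\label{complexity_sec}
\subsection{$q^m$-ary and Strictly $q^m$-ary Models}
The first of the following two notions is that of \cite{HaCh06}. The second omits its allowance for Cartesian products.
\begin{numDef}
Suppose that every hidden variable of a model has size at most $m$. The model is \textit{$q^m$-ary} if each local constraint is a Cartesian product of one or more codes $\mathcal{A}$ with $\mu(\mathcal{A})\leq m$. It is \textit{strictly $q^m$-ary} if $\mu(\mathcal{C}_v)\leq m$ at every vertex $v$.
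\end{numDef}

The coordinates of one hidden variable may belong to different factors of a product. This freedom is used, for instance, for the constraint $\mathcal{C}_{24}$ in the appendix of \cite{HaCh06}.

\subsection{Minimal Tree Complexity}
\begin{numDef}
The \textit{minimal tree complexity} $t(\mathcal{C})$ is the least $m$ for which $\mathcal{C}$ has a cycle-free $q^m$-ary model. The \textit{strict minimal tree complexity} $t^\star(\mathcal{C})$ is the least $m$ for which $\mathcal{C}$ has a cycle-free strictly $q^m$-ary model.
\end{numDef}

\section{Cyclic Topology and Complexity}\label{tradeoff_sec}
\subsection{Tree-Inducing Cuts}
A \textit{tree-inducing cut} is a set of edges whose deletion leaves a forest with two components. Such a forest has $|\mathcal{V}|-2$ edges, so every tree-inducing cut has size
\begin{equation}
X_T=|\mathcal{E}|-|\mathcal{V}|+2.
\end{equation}
(For a one-vertex graph this formula is taken as the definition.) A spanning tree has $|\mathcal{V}|-1$ edges, and therefore has $X_T-1$ chords.

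\subsection{The Tree-Inducing Cut-Set Bound}\label{ticsb_subsec}
The first assertion below is the theorem of Halford and Chugg. The second is its strict counterpart.
\begin{numThm}\label{main_thm}
If a linear code $\mathcal{C}$ over $\mathbb{F}_q$ has a $q^m$-ary graphical model with tree-inducing cut size $X_T$, then
\begin{equation}
t(\mathcal{C})\leq mX_T.
\end{equation}
If the model is strictly $q^m$-ary, then $t^\star(\mathcal{C})\leq mX_T$.
\end{numThm}
\begin{IEEEproof}
Fix a spanning tree $\mathcal{T}$. For each edge $e$ of the given model, let $P_e$ be the path in $\mathcal{T}$ between the ends of $e$. Unless $e$ is a chord, $P_e$ is just $e$. Define a model on $\mathcal{T}$ as follows, leaving the visible variables in place.
\begin{itemize}
\item Put a copy of $S_e$ on every edge of $P_e$. The new hidden variable on a tree edge is the list of the copies it carries.
\item At each vertex $v$, impose $\mathcal{C}_v$, reading each incident $S_e$ from its copy on the edge of $P_e$ at $v$. For each $P_e$ passing through $v$, also require the two copies of $S_e$ at $v$ to be equal.
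\end{itemize}
The equalities say exactly that all copies of each $S_e$ agree, and the remaining conditions are then the original constraints. Hence this is a cycle-free model for $\mathcal{C}$.

A tree edge carries its own variable and at most one copy for each of the $X_T-1$ chords. Its new hidden variable thus has size at most $mX_T$.

Let $\mathcal{E}_v$ be the set of chords $e$ for which $P_e$ passes through $v$. The conditions imposed at $v$ involve disjoint sets of coordinates, so the new local constraint is
\begin{equation}\label{product_eq}
\widetilde{\mathcal{C}}_v=\mathcal{C}_v\times\prod_{e\in\mathcal{E}_v}\mathcal{R}_e,\qquad
\mathcal{R}_e=\big\{(s,s):s\in\mathbb{F}_q^{T_e}\big\}.
\end{equation}
The dimension and the redundancy of $\mathcal{R}_e$ both equal $|T_e|\leq m$. Thus $\widetilde{\mathcal{C}}_v$, like $\mathcal{C}_v$, is a product of codes with $\mu\leq m$, which proves the first assertion. In the strict case,
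\begin{equation}\label{mu_eq}
\mu(\widetilde{\mathcal{C}}_v)=\mu(\mathcal{C}_v)+\sum_{e\in\mathcal{E}_v}|T_e|\leq m+m(X_T-1),
\end{equation}
which proves the second.
\end{IEEEproof}

\subsection{Bonds and the Number of Cycles}\label{cycles_subsec}
In \cite{HaCh06}, the TI-CSB is converted into a bound on the number of cycles by Proposition 3 of that paper, which asserts that a connected graph has at least $\binom{X_T}{2}$ cycles. Two triangles sharing a vertex are a counterexample: $X_T=3$, yet there are only two cycles. The difficulty is that an edge of a tree-inducing cut may have both ends in the same component of the remaining forest. The conclusions drawn from the proposition are nonetheless correct, as is now shown.

A \textit{bond} is the set of all edges between the two parts of a partition of $\mathcal{V}$ in which each part induces a connected subgraph. Let $b$ be the size of a largest bond, with $b=1$ for a one-vertex graph. At least $|\mathcal{V}|-2$ edges lie outside any bond, so $b\leq X_T$. The following refinement takes $\mathcal{T}$ to be a depth-first search tree (cf. \cite{BoDuOrSe26} for the congestion of such trees).
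\begin{numThm}\label{bond_thm}
Both assertions of Theorem \ref{main_thm} hold with $b$ in place of $X_T$.
\end{numThm}
\begin{IEEEproof}
Use the same construction with a depth-first search tree $\mathcal{T}$, so that every chord joins a vertex to one of its ancestors \cite[Section 1.5]{Di00}. A tree edge $f$ lies on $P_e$ exactly when $e$ joins the two components of $\mathcal{T}-f$. These edges $e$ form a bond $\mathcal{B}_f$, which contains $f$. Thus $f$ carries at most $b$ copies, of total size at most $mb$.

If $P_e$ passes through $v$, then $v$ is not the root and $P_e$ contains the edge $f$ from $v$ to its parent. Hence $\mathcal{E}_v$ is either empty or contained in $\mathcal{B}_f\setminus\{f\}$, and $|\mathcal{E}_v|\leq b-1$. The factors in (\ref{product_eq}) are as before, and in the strict case the equality in (\ref{mu_eq}) now gives $\mu(\widetilde{\mathcal{C}}_v)\leq mb$.
\end{IEEEproof}

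The counting argument of Halford and Chugg is valid for bonds, and it yields their Corollaries 1--3, with a ceiling in place of the floor in the first.
\begin{numCor}\label{cycle_cor}
Let $m\geq1$, and suppose that $\mathcal{C}$ has a $q^m$-ary model containing $N$ cycles. Then
\begin{equation}
N\geq\binom{\lceil t(\mathcal{C})/m\rceil}{2}.
\end{equation}
Consequently, if $N\leq\binom{r}{2}$ for an integer $r\geq1$, then $m\geq t(\mathcal{C})/r$. For a strictly $q^m$-ary model, both statements hold with $t^\star(\mathcal{C})$ in place of $t(\mathcal{C})$.
\end{numCor}
\begin{IEEEproof}
Take two edges of a largest bond, and connect their ends by a path (possibly of length zero) within each of the two parts. The result is a cycle which meets the bond in exactly those two edges. Different pairs therefore give different cycles, and $N\geq\binom{b}{2}$. In particular, $N\leq\binom{r}{2}$ forces $b\leq r$. Now apply Theorem \ref{bond_thm}.
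\end{IEEEproof}

\subsection{The Role of Cartesian Products}\label{interp_subsec}
\subsubsection{The Original Measure}
Assessing a product factor by factor allows an entire cyclic model to be placed inside one vertex.
\begin{numProp}\label{collapse_prop}
Every linear code satisfies $t(\mathcal{C})\leq2$.
\end{numProp}
\begin{IEEEproof}
Start from the Tanner graph of any parity-check matrix for $\mathcal{C}$, which need not be connected. Its hidden variables have size $1$, and its local constraints are repetition and single parity-check codes, for which $\mu\leq1$. Give each constraint a private copy of each of its hidden variables. Let the product of all these constraints be the center of a star, with all visible variables attached to it. For each edge $e$ of the Tanner graph, add a leaf whose hidden variable consists of the two copies of $S_e$ and whose constraint requires them to be equal. This is a cycle-free $q^2$-ary model for $\mathcal{C}$.
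\end{IEEEproof}

For $m\geq1$, Proposition \ref{collapse_prop} by itself implies the TI-CSB as literally stated: if $X_T=1$ the model is already cycle-free, and otherwise $mX_T\geq2$. That argument says nothing about decoding complexity, however. The proof of Theorem \ref{main_thm} does not use it, and the intended tradeoff is captured by the assertion about $t^\star$.

\subsubsection{The Strict Measure}
No such collapse occurs for $t^\star$, as maximum distance separable (MDS) codes show. The argument below is a standard balanced-cut argument; see \cite{KaTh11} for the corresponding question with constraint dimension as the measure. It uses the following case of the Cut-Set Bound \cite{WiLoKo95,Fo01}: if deleting one edge $e$ from a model for $\mathcal{C}$ separates the visible variables into the sets $J_1$ and $J_2$, then
\begin{equation}\label{csb_eq}
|T_e|\geq k(\mathcal{C}_{|J_1})+k(\mathcal{C}_{|J_2})-k(\mathcal{C}).
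\end{equation}
\begin{numProp}\label{mds_prop}
An MDS code $\mathcal{C}$ of length $n\geq2$ and dimension $k$ satisfies $t^\star(\mathcal{C})\geq\min(k,n-k,n/3)$.
\end{numProp}
\begin{IEEEproof}
In a cycle-free strictly $q^m$-ary model, choose a vertex $v$ whose deletion leaves no component with more than $n/2$ visible variables. (Repeatedly step into a component with more than $n/2$; no step is ever reversed.) Regard these components, and the individual visible variables at $v$, as pieces. The pieces can be sorted into two groups whose sets of visible variables $J_1,J_2$ each have size at least $n/3$. Indeed, the first group can be a single piece with at least $n/3$ visible variables if there is one, and otherwise pieces can be added to it until $n/3$ is first reached.

Split the coordinates of $\mathcal{C}_v$ accordingly as $(a_1,a_2)$. Let $[G_1\;G_2]$ and $[H_1\;H_2]$ be full-rank generator and parity-check matrices for $\mathcal{C}_v$. Then $\mathcal{C}_v$ can be replaced by two constraints sharing a single hidden variable: either $u$, with $a_1=uG_1$ and $a_2=uG_2$, or $s$, with $s=a_1H_1^{\mathsf T}$ and $s=-a_2H_2^{\mathsf T}$. One of these has size $\mu(\mathcal{C}_v)\leq m$. Since $k(\mathcal{C}_{|J})=\min(|J|,k)$ for an MDS code, (\ref{csb_eq}) gives
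\begin{align}
m&\geq\min(|J_1|,k)+\min(|J_2|,k)-k\nonumber\\
&=\min(k,n-k,|J_1|,|J_2|),
\end{align}
and the result follows.
\end{IEEEproof}

For the $[255,223,33]$ Reed-Solomon code over $\mathbb{F}_{256}$, Proposition \ref{mds_prop} and the one-vertex model together give $t^\star=32$, whereas $t\leq2$.

\subsubsection{An Intermediate Measure}
One might allow products but require each hidden variable to lie within a single factor. The TI-CSB holds under this convention as well. Give each factor its own vertex. Splitting a vertex in two adds one vertex and at most one component, so it does not increase the cycle rank, which is $|\mathcal{E}|-|\mathcal{V}|$ plus the number of components. Each resulting component is therefore a strictly $q^m$-ary model with tree-inducing cut size at most $X_T$. Applying Theorem \ref{main_thm} to the components, and joining the resulting trees by hidden variables of size zero, gives $t^\star(\mathcal{C})\leq mX_T$.

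\section{Conclusion and Future Work}\label{conc_sec}
This work derived the tree-inducing cut-set bound by relaying hidden variables along a spanning tree. The one construction gives the bound as originally stated, its strict form, and the refinement to bonds from which the lower bound on the number of cycles follows.

Linearity was used only to measure complexity. The construction and the factorization (\ref{product_eq}) apply unchanged to normal realizations of group codes and nonlinear codes, a direction raised in \cite{HaCh06}. For linear codes, it would be of interest to determine how far the quadratic bound of Corollary \ref{cycle_cor} can be improved for strict models, and to compute $t^\star$ for other classical families.

\appendix[Relaying in a Model for the Extended Hamming Code]
Consider the tail-biting trellis for the $[8,4,4]$ extended Hamming code given in the appendix of \cite{HaCh06}. Its constraints $\mathcal{C}_1,\ldots,\mathcal{C}_8$ form a cycle, with $S_i$ joining $\mathcal{C}_{i-1}$ to $\mathcal{C}_i$ (indices modulo $8$) and with the visible variable $V_i$ at $\mathcal{C}_i$. The model is strictly $2^2$-ary and has $X_T=2$.

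Take the edge of the binary variable $S_1$ as the chord. Its path runs from $\mathcal{C}_1$ to $\mathcal{C}_8$ through the other six constraints, each of which gains a $[2,1]$ repetition code as a factor. For example, on the coordinates $(S_2,S_1';V_2;S_3,S_1'')$, where $S_1'$ and $S_1''$ are copies of $S_1$, the code $\widetilde{\mathcal{C}}_2$ is generated by
\begin{equation}
\left[\begin{array}{cc|c|cc}
10&0&1&10&0\\
01&0&1&01&0\\
00&1&0&00&1
\end{array}\right].
\end{equation}
The first two rows generate $\mathcal{C}_2$ and the third relays $S_1$. Table \ref{hamming_table} lists all of the parameters. The new model is cycle-free and strictly $2^3$-ary, within the bound $mX_T=4$.

\begin{table}[h]
\caption{Hidden variable sizes and local constraint parameters $[n,k]$ before and after relaying $S_1$.}
\label{hamming_table}
\centering
\begin{tabular}{c||c|c||c|c}
&\multicolumn{2}{c||}{Size of $S_i$}&\multicolumn{2}{c}{$\mathcal{C}_i$}\\
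$i$&Before&After&Before&After\\
\hline\hline
1&1&--&$[4,2]$&$[4,2]$\\
2&2&3&$[5,2]$&$[7,3]$\\
3&2&3&$[5,3]$&$[7,4]$\\
4&2&3&$[4,2]$&$[6,3]$\\
5&1&2&$[4,2]$&$[6,3]$\\
6&2&3&$[5,2]$&$[7,3]$\\
7&2&3&$[5,3]$&$[7,4]$\\
8&2&3&$[4,2]$&$[4,2]$
\end{tabular}
\end{table}

\end{document}
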